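\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{clm}{Claim}
\newcommand{\opt}{\mathtt{OPT}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\up}{\operatorname{up}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcF}{\mathcal{F}}

\begin{document}
\title{An Approximation Scheme for Minimizing Energy\\ on Parallel Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the scheduling of $n$ jobs with release times and deadlines on $m$ parallel machines, with preemption and migration. An active machine uses one unit of energy per unit of time, a sleeping machine uses none, and each wake-up costs $Q$. The best approximation ratio known for minimizing the total energy was $2+\eps$. We give a polynomial-time approximation scheme, with $m$ part of the input. We also show that the problem is strongly NP-hard, that it has no fully polynomial scheme even on three machines unless $\mathrm{P}=\mathrm{NP}$, and that it can be solved exactly in pseudo-polynomial time for every fixed $m$.
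\end{abstract}

\section{Introduction}
A processor that has nothing to do can save energy by going to sleep, but waking it up again has a price. A scheduler that is free to move work around should therefore arrange for idle periods that are few and long. Deadlines limit this freedom, and on parallel machines so does the rule that a job cannot run on two machines at once.

In the standard model of this trade-off, each job has a release time, a deadline and a processing time, and may be preempted and migrated among $m$ identical machines. The energy of a schedule is the total time for which machines are active, plus $Q$ for every wake-up. The problem of minimizing it is denoted $m|r_j;\overline{d}_j;\mathrm{pmtn}|E$. We write $\opt$ for the minimum energy, $P$ for the total processing time and $D$ for the last deadline.

For one machine, Irani, Shukla and Gupta~\cite{ISG} gave a $2$-approximation. Polynomial-time exact algorithms were then found by Baptiste~\cite{Bap} for unit jobs and by Baptiste, Chrobak and D\"urr~\cite{BCD} for arbitrary jobs. Demaine et al.~\cite{Dem} solved the case of unit jobs on parallel machines.

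For arbitrary jobs on parallel machines, the first guarantee is due to Antoniadis, Garg, Kumar and Kumar~\cite{AGKK}. They obtain energy at most $2\opt+P\le 3\opt$ in time polynomial in $n$ and $D$, and a ratio of $3+\eps$ in polynomial time. Antoniadis, Kumar and Kumar~\cite{AKK} lowered these ratios to $2$ and $2+\eps$, which are the best we know of. Bidlingmaier~\cite{Bid23} showed that a greedy algorithm achieves $2\opt+P$. Very recently he proved that the problem is NP-hard on two machines when times are written in binary, and left strong NP-hardness open~\cite{Bid26}.

\subsection{Our Contribution}
Our main result determines the approximability of the problem.

\begin{theorem}\label{th:ptas}
For every fixed $\eps>0$ there is a polynomial-time algorithm that produces a schedule of energy at most $(1+\eps)\opt$. The number of machines is part of the input, and all numbers are written in binary.
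\end{theorem}

We use one algorithm when $m$ is below a threshold depending on $\eps$, and another when it is above. In Section~\ref{sec:exact} we show that time can be split recursively so that the work done in each interval is described by $O(m^2)$ numbers. This already gives an exact algorithm.

\begin{theorem}\label{th:exact}
A schedule of minimum energy can be computed in time $(nD)^{O(m^2)}$.
\end{theorem}

To obtain polynomial time we cannot simply round these numbers, since a tiny change in the slack of a long job may force many wake-ups. In Section~\ref{sec:few} we instead keep one partial solution from each class of similar ones, and switch on a few more machines so that it can replace every member of its class.

For large $m$ we use a configuration linear program. Its analysis rests on the fact that the minimum energy needed in a long stretch of time is almost a convex function of the amounts of work assigned to that stretch. We prove this in Sections~\ref{sec:round} and~\ref{sec:average}, and complete the proof of Theorem~\ref{th:ptas} in Section~\ref{sec:many}.

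Finally, Section~\ref{sec:hard} shows that Theorem~\ref{th:ptas} cannot be strengthened to a fully polynomial scheme, and that Theorem~\ref{th:exact} cannot be made pseudo-polynomial for unbounded $m$. Its first part answers the question from~\cite{Bid26}.

\begin{theorem}\label{th:hard}
The problem is strongly NP-hard when $m$ is part of the input. Unless $\mathrm{P}=\mathrm{NP}$, it has no fully polynomial-time approximation scheme for any fixed $m\ge 3$.
\end{theorem}

\subsection{Further Related Work}
If a single machine can vary its speed as well as sleep, a fully polynomial scheme is known~\cite{AHO}. The online version of our problem is studied in~\cite{Bid26}.

We build on several earlier ideas. The flow network and the forced-volume condition are as in~\cite{AGKK}. Dynamic programs indexed by a time interval and a deadline threshold go back to~\cite{Bap,BCD,Dem}. Intervals whose job sets have short descriptions also appear in a recent algorithm for unit jobs with precedence constraints on three machines~\cite{OAI}. We use the trimming of dynamic programming tables~\cite{IK}, the shifting technique~\cite{Baker,HM}, and the counting argument behind the Shapley--Folkman lemma~\cite{Starr}. The case distinction in Claim~\ref{cl:medium} resembles one in the online algorithm of~\cite{Bid26}. Our reduction shares with~\cite{Bid26} the use of rigid jobs together with jobs spanning the whole horizon. For fixed $m$ it follows the pattern of the lower bound for two-dimensional knapsack~\cite{MC}.

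\section{Preliminaries}
Job $j\in\{1,\dots,n\}$ has a \emph{window} $W_j=[r_j,d_j]$ and a processing time $p_j\ge1$. These numbers and $Q\ge1$ are integers. We assume that $d_1\le\dots\le d_n$, that the first release time is $0$, that $m\le n$, and that the instance is feasible. \emph{Slot} $t$ is the interval $[t,t+1]$. A schedule runs job $j$ in $p_j$ distinct slots of $W_j$, and runs at most one job on each active machine in each slot. All machines are initially asleep. We write $z^+=\max(z,0)$.

\medskip\noindent{\bf Profiles}: A \emph{profile} is a function $y\ge0$ that is constant on each slot and zero outside $[0,D]$. Let $\up(y)$ be the sum of its upward jumps, and let
\[
\cost(y)=\int y+Q\cdot\up(y).
\]
If $y$ counts the active machines of a schedule, the energy is at least $\cost(y)$. Equality holds if machine $i$ is active exactly when $y\ge i$. The function $\cost$ is convex and positively homogeneous, and $\cost(y)\ge Q\max y$. Both $\cost(y+y')$ and $\cost(\max(y,y'))$ are at most $\cost(y)+\cost(y')$, and replacing $y$ by $\min(y,m)$ does not raise the cost. A profile \emph{on} $U$ is zero outside $U$, and $y|_U$ is the profile on $U$ that agrees with $y$ there.

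\medskip\noindent{\bf Fractional schedules}: A \emph{fractional schedule} $x$ gives job $j$ a rate $x_j\in[0,1]$ in each slot of $W_j$, and rate $0$ elsewhere. The \emph{volume} of $j$ is $\int x_j$, and the \emph{load} of $x$ is $\sum_jx_j$. A profile $y$ \emph{accommodates} a vector $q$ if some fractional schedule has volumes $q$ and load at most $y$. It is \emph{feasible} if it accommodates $p$.

This is a flow problem between jobs and slots. By the max-flow min-cut theorem, each of the following conditions is equivalent to $y$ accommodating $q$:
\begin{align}
\sum_j\bigl(q_j-|W_j\setminus S|\bigr)^+&\le\int_S y&&\text{for every union $S$ of slots},\label{eq:slots}\\
\sum_{j\in J}q_j&\le\int\min\bigl(y(t),|\{j\in J:t\in W_j\}|\bigr)\,dt&&\text{for every set $J$ of jobs}.\label{eq:jobs}
\end{align}
By integrality of flows, a feasible integral profile admits an ordinary schedule. Our task is thus to find a cheapest feasible integral profile $y\le m$.

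\medskip\noindent{\bf Atoms}: Throughout, $1/\eps\ge4$ is an integer. It suffices to achieve the ratio $1+O(\eps)$, with an absolute implied constant. The following routine lemma is proved in the Appendix.

\begin{lemma}\label{le:atoms}
For Theorem~\ref{th:ptas} we may assume that $D$ is a multiple of $Q$ and that $[0,D]$ is divided into $N=\mathrm{poly}(n,1/\eps)$ intervals with integer endpoints, called \emph{atoms}, such that:
\begin{enumerate}
\item all release times, deadlines and multiples of $Q$ in $[0,D]$ are endpoints of atoms;
\item some feasible integral profile $y^*\le m$ is constant on each atom and has $\cost(y^*)\le(1+2\eps)\opt$.
\end{enumerate}
\end{lemma}

In Sections~\ref{sec:few}--\ref{sec:many}, all profiles and rates are constant on atoms. If such a profile accommodates $q$, it does so with such rates, by averaging. Feasibility is therefore tested by a flow computation of polynomial size, and McNaughton's wrap-around rule~\cite{McN} turns an integral flow into a schedule inside each atom. An integral profile with $\up(y)\le k$ is a sum of at most $k$ indicator functions of intervals, so there are at most $(N+1)^{2k}$ of them.

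\section{An Exact Algorithm for a Fixed Number of Machines}\label{sec:exact}
Let $\kappa=2m^2+m+1$. A \emph{standard vector} for an interval $I=[a,b]$ is obtained by choosing $k\in\{0,\dots,n\}$ and putting $p_j$ in coordinate $j$ if $j\le k$ and $a\le r_j<b$, and $0$ otherwise. A vector is \emph{almost standard} if it differs from a standard one in at most $\kappa$ coordinates. A \emph{splitting tree} is a binary tree of intervals with root $[0,D]$, in which the leaves are slots and every other node is split at an integer point into its two children.

\begin{lemma}\label{le:tree}
For every feasible integral profile $y\le m$ there are a schedule with load at most $y$ and a splitting tree such that, for every node $I$, the vector of volumes processed in $I$ is almost standard for $I$.
\end{lemma}
\begin{proof}
Let $s_j$ be the sum of the indices of the slots in which $j$ runs. Among the schedules with load at most $y$, take one for which $(s_1,\dots,s_n)$ is lexicographically smallest. It has the following property.
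\begin{quote}
$(*)$ Let $i<j$, and suppose that $j$ runs in a slot $u\ge r_i$ in which $i$ does not run. Then $j$ runs in every slot $v>u$ in which $i$ runs.
\end{quote}
Otherwise we could move $i$ from $v$ to $u$ and $j$ from $u$ to $v$. This respects the windows because $d_i\le d_j$, and it lowers $s_i$.

Let $C_i$ be the last slot in which $i$ runs. Call a point $t$ \emph{$k$-clean} if at most $m^2$ jobs $i\le k$ satisfy $r_i<t\le C_i$.

\begin{clm}\label{cl:clean}
If $m+1$ jobs with index greater than $k$ run in $[a,b]$, then some integer $t$ with $a<t<b$ is $k$-clean.
\end{clm}
\begin{proof}
Let the jobs be $j_0,\dots,j_m$, and let their last slots within $[a,b]$ be $g_0\le\dots\le g_m$. A slot holds at most $m$ jobs, so $g_0<g_m$, and $t=g_0+1$ satisfies $a<t<b$.

Consider a job $i\le k$ with $r_i<t\le C_i$, and suppose that it runs in none of $g_0,\dots,g_m$. By $(*)$, job $j_0$ runs in slot $C_i$. Since $C_i>g_0$, this forces $C_i\ge b$. But then $(*)$ applies to every $g_l$, and all of $j_0,\dots,j_m$ run in slot $C_i$, which is impossible. So each such $i$ runs in some $g_l$, and there are at most $(m+1)(m-1)$ of them.
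\end{proof}

Call $([a,b],k)$ \emph{good} if $a$ and $b$ are $k$-clean and at most $m+1$ jobs with index greater than $k$ run in $[a,b]$. The pair $([0,D],n)$ is good. Given a good pair with $b-a\ge2$, decrease $k$ until either $k=0$ or exactly $m+1$ such jobs run in $[a,b]$. The pair stays good. Now there is a $k$-clean integer $t$ strictly between $a$ and $b$, trivially if $k=0$ and by Claim~\ref{cl:clean} otherwise. Both $([a,t],k)$ and $([t,b],k)$ are good. Repeating this step gives the tree.

For a good pair, set aside the jobs $i\le k$ with $r_i<a\le C_i$ or $r_i<b\le C_i$, and the jobs $j>k$ that run in $[a,b]$. These are at most $\kappa$ jobs. Any other job $j$ runs entirely in $[a,b]$ if $j\le k$ and $a\le r_j<b$, and does not run there otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exact}]
We keep an entry $T(I,q,\alpha,\beta)$ for each interval $I$, each almost standard vector $q\in\{0,\dots,D\}^n$ for $I$, and all $\alpha,\beta\in\{0,\dots,m\}$. There are $(nD)^{O(m^2)}$ entries. If $I$ is a slot, the entry is $\alpha$ when $\alpha=\beta$ and $\alpha$ machines accommodate $q$ in that slot, and $\infty$ otherwise. For longer intervals,
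\[
T(I,q,\alpha,\beta)=\min\bigl\{T(I',q',\alpha,\beta')+T(I'',q'',\alpha'',\beta)+Q(\alpha''-\beta')^+\bigr\},
\]
taken over all pairs of entries for which $I$ is $I'$ followed by $I''$ and $q=q'+q''$.

By induction, a finite entry equals $\cost(y)-Q\alpha$ for an integral profile $y\le m$ on $I$ that accommodates $q$ and has first value $\alpha$ and last value $\beta$. Lemma~\ref{le:tree}, applied to an optimal profile, shows that $\min_{\alpha,\beta}\{T([0,D],p,\alpha,\beta)+Q\alpha\}$ is at most $\opt$.
\end{proof}

\section{Minimizing Energy on Few Machines}\label{sec:few}
In this section $m$ is a constant, and all profiles are integral and at most $m$.

\medskip\noindent{\bf Frames}: A \emph{frame} is a pair $(X,B)$ of disjoint sets, each consisting of jobs and atoms. We require that $|B|\le\kappa+2$, that the atoms in $X$ are consecutive, and that the set of jobs in $X$ differs in at most $\kappa$ elements from a set of the form $\{j\le k:a\le r_j<b\}$. There are $(n+N)^{O(\kappa)}$ frames. The \emph{edges} of a frame are the pairs $(j,u)$ of a job $j$ and an atom $u\subseteq W_j$ that have both ends in $X\cup B$ and at least one end in $X$.

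A frame and a profile $y$ define a network on $X\cup B$ together with a source and a sink. Each edge $(j,u)$ is an arc of capacity $|u|$. Each job $j\in X$ has an arc of capacity $p_j$ from the source, and each atom $u\in X$ has an arc of capacity $y(u)|u|$ to the sink. For $A\subseteq B$, let $g_y(A)$ be the maximum flow value after $A$ is merged with the source and $B\setminus A$ with the sink. We say that $y'$ \emph{dominates} $y$ on the frame if $g_{y'}(A)\ge g_y(A)$ for all $A\subseteq B$.

\begin{lemma}\label{le:prune}
Given a frame and a set $\mcC$ of profiles, we can compute in polynomial time a set of $O(N\log(2nD))^{2^{\kappa+2}}$ profiles such that every $y\in\mcC$ is dominated by one of them whose cost is at most $\cost(y)+2^{\kappa+3}mQ$.
\end{lemma}
\begin{proof}
Let $e_y(A)=g_m(A)-g_y(A)$, where $g_m$ refers to the constant profile $m$. This is an integer between $0$ and $nD$.

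We first show that if $e_y(A)>0$, then raising $y$ to $m$ on one suitable atom reduces $e_y(A)$ by at least $e_y(A)/N$. Take a maximum flow for $y$. Under the capacities of the profile $m$, its residual network carries a flow of value $e_y(A)$, which we decompose into simple source--sink paths. The only capacities that changed are those of arcs from atoms of $X$ to the sink. So each path ends with such an arc, since otherwise it would be augmenting for $y$. The paths through one of these arcs carry at least $e_y(A)/N$, and they are available as soon as that one atom is raised.

Put two profiles in the same class if, for every $A$, their values $e(A)$ are both zero or have the same $\lfloor\log_{1+1/N}e(A)\rfloor$. From each class of $\mcC$ take a cheapest member $y^\circ$. For each $A$ with $e_{y^\circ}(A)>0$, raise $y^\circ$ to $m$ on the atom found above, and call the result $y'$. Atoms have length at most $Q$, so each of the at most $2^{\kappa+2}$ raises costs at most $2mQ$. For every $y$ in the class and every $A$,
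\[
e_{y'}(A)\le(1-1/N)\,e_{y^\circ}(A)\le(1-1/N)(1+1/N)\,e_y(A)\le e_y(A).\qedhere
\]
\end{proof}

\noindent{\bf The algorithm}: Let $K=2^{\kappa+5}m/\eps$, and call a profile \emph{simple} if $\up(y)\le7K$. Start with $\mcF_0=\{0\}$. For $r=1,\dots,N$, form the set $\mcC_r$ of all profiles $\max(y^1,y^2,y^3)$ with $y^1,y^2\in\mcF_{r-1}$ and $y^3$ simple. Apply Lemma~\ref{le:prune} to $\mcC_r$ once for every frame, and let $\mcF_r$ consist of $0$ and all the profiles returned. Output the cheapest feasible profile that is simple or lies in $\mcF_N$. The bound on $|\mcF_r|$ does not depend on $r$, so the running time is polynomial.

\medskip\noindent{\bf The frames of $y^*$}: Let $w=\up(y^*)$. If $w\le K$ then $y^*$ is simple, so assume $w>K$. Fix the schedule and the splitting tree that Lemma~\ref{le:tree} gives for $y^*$, and let $x^*_{ju}$ be the volume of job $j$ in atom $u$.

For a node $I$, let $X_I$ consist of the atoms contained in $I$ and the jobs that run only in $I$. Let $B_I$ consist of the other atoms that share a slot with $I$ and the other jobs that run in $I$. By Lemma~\ref{le:tree}, $(X_I,B_I)$ is a frame. Let $\mcE_I$ be its edge set. It contains every pair with $x^*_{ju}>0$ that has an end in $X_I$.

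We say that $y$ \emph{serves} $I$ if there are amounts $0\le x_{ju}\le|u|$ on $\mcE_I$ such that:
\begin{itemize}
\item each job of $X_I\cup B_I$ has the same total on $\mcE_I$ as under $x^*$;
\item each atom of $B_I$ has a total on $\mcE_I$ no larger than under $x^*$;
\item each atom $u\in X_I$ has total at most $y(u)|u|$.
\end{itemize}
Serving the root is the same as being feasible.

\begin{clm}\label{cl:dom}
If $y$ serves $I$ and $y'$ dominates $y$ on $(X_I,B_I)$, then $y'$ serves $I$.
\end{clm}
\begin{proof}
For $v\in B_I$ let $\sigma_v$ be the total of $x^*$ on the edges of $\mcE_I$ at $v$. Add to the network an arc of capacity $\sigma_v$, from the source if $v$ is a job and to the sink if $v$ is an atom. Then $y$ serves $I$ exactly when some flow saturates all arcs leaving the source. The minimum cut has capacity
\[
\min_{A\subseteq B_I}\Bigl(g_y(A)+\sum_{\text{jobs }v\in B_I\setminus A}\sigma_v+\sum_{\text{atoms }v\in A}\sigma_v\Bigr),
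\]
and this does not decrease when $y$ is replaced by $y'$.
\end{proof}

\begin{clm}\label{cl:glue}
Let $I_1,I_2$ be descendants of $I$ with no common slot, served by $y^1$ and $y^2$. Let $y^3$ agree with $y^*$ on the atoms contained in $I$ but in neither $I_1$ nor $I_2$. Then $\max(y^1,y^2,y^3)$ serves $I$. The same holds with one descendant or none.
\end{clm}
\begin{proof}
The sets $\mcE_{I_1}$ and $\mcE_{I_2}$ lie in $\mcE_I$. They are disjoint because $X_{I_1}$ is disjoint from $X_{I_2}\cup B_{I_2}$. Start from $x^*$ on $\mcE_I$, and replace it on each $\mcE_{I_i}$ by the amounts showing that $y^i$ serves $I_i$. The totals of the jobs do not change. An atom $u\in X_{I_i}$ receives nothing outside $\mcE_{I_i}$, so its total is at most $y^i(u)|u|$. The total of any other atom does not increase.
\end{proof}

\noindent{\bf Selecting few nodes}: We can pay for Lemma~\ref{le:prune} at only a few nodes. Give slot $t$ a weight equal to the upward jump of $y^*$ at time $t$, which is at most $m\le K$. Going up from the leaves, select a node if its slots outside all previously selected descendants have weight at least $K$. This weight is always less than $2K$, and between $1$ and $w/K$ nodes are selected. Then also select the root and all lowest common ancestors of selected nodes.

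There are now $s\le2w/K\le N$ selected nodes. Each has at most two maximal selected proper descendants, which we call its \emph{successors}. The slots of a selected node $I$ outside its successors have weight $w_I<2K$, and $\sum_Iw_I=w$.

Let $y^I$ be the restriction of $y^*$ to the atoms contained in $I$ but in no successor of $I$. These atoms form at most three intervals, and at most two of them have their first slot in a successor. Hence $\up(y^I)\le w_I+5m$, and $y^I$ is simple. Each atom is used for exactly one selected node, so
\[
\sum_I\cost(y^I)\le\cost(y^*)+5mQs.
\]

Let $I$ be a selected node such that every chain of selected nodes descending from $I$ has at most $r$ members, counting $I$. By induction on $r$, using Claim~\ref{cl:glue}, Lemma~\ref{le:prune} and Claim~\ref{cl:dom}, the set $\mcF_r$ contains a profile that serves $I$ and costs at most $\sum_{I'}(\cost(y^{I'})+2^{\kappa+3}mQ)$, summed over the selected nodes $I'\subseteq I$. At the root, we obtain a feasible profile in $\mcF_N$ of cost at most
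\[
\cost(y^*)+(5+2^{\kappa+3})\,mQ\cdot\frac{2w}{K}\le\cost(y^*)+\eps Qw\le(1+\eps)\cost(y^*).
\]

\begin{theorem}\label{th:few}
For fixed $m$ and $\eps$, a schedule of energy at most $(1+\eps)(1+2\eps)\opt$ can be computed in polynomial time.
\end{theorem}

\section{Rounding Fractional Profiles}\label{sec:round}
In Sections~\ref{sec:round}--\ref{sec:many} we measure time and energy in units of $Q$, so that $Q=1$. A \emph{block} is an interval between consecutive integers in these units. It is a union of atoms.

The maximum of $y$ on a block is at most its integral there plus its total variation there. The total variation of $y$ is $2\up(y)$, so
\begin{equation}\label{eq:heights}
\sum_{\text{blocks }\beta}\max_\beta y\le2\cost(y).
\end{equation}
\emph{Cutting} $y$ at an integer $\tau$ means replacing it by its restrictions to the two sides of $\tau$. This raises the total cost by at most the maximum of $y$ on the block ending at $\tau$. Thus, if candidate cut points are divided into $k$ classes, cutting at all points of the best class raises the cost by at most $2\cost(y)/k$.

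\medskip\noindent{\bf Stages}: We divide $[0,D]$ into \emph{stages} from left to right. Each stage ends at the first integer for which it contains the window of some job, or at $D$ if there is no such integer. The \emph{body} of a stage is the stage without its last block. No body contains a window. A feasible integral profile is at least $1$ somewhere in every stage except possibly the last. By \eqref{eq:heights}, there are at most $2\cost(y^*)+1\le3\cost(y^*)$ stages.

Stages can be very long. Even so, a fractional profile can be rounded at a constant additive cost per stage. Let $h=1/\eps^2$ and $C=14h$.

\begin{lemma}\label{le:round}
Let $U$ be a union of $k$ consecutive stages, and let $\mu\ge2h$ be an integer or $\infty$. Suppose that a profile $y\le\mu$ on $U$ accommodates $q$. Then we can compute in polynomial time an integral profile $y'\le\mu$ on $U$ that accommodates $q$ and has $\cost(y')\le(1+5\eps)\cost(y)+Ck$.
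\end{lemma}
\begin{proof}
Fix a fractional schedule with volumes $q$ and load at most $y$. Let $L=1/\eps$, and cut $y$ at the integers in the best residue class modulo $L$. The resulting \emph{pieces} have total cost at most $(1+2\eps)\cost(y)$. They have length at most $L$, and exactly $L$ except possibly for the first and the last.

First consider a piece $V$ on which $y$ exceeds $h$ somewhere, or which contains the last block of a stage. On $V$ we use $\min(\mu,\lfloor y+\alpha\rfloor+1)$, which is at least $y$. For uniform $\alpha\in[0,1)$, the expected cost of $\lfloor y|_V+\alpha\rfloor$ is $\cost(y|_V)$. So for the best $\alpha$, which is one of polynomially many candidates, we pay at most $\cost(y|_V)+2L$. If $y$ exceeds $h=L^2$ on $V$, then $2L\le2\eps\cost(y|_V)$. For the other such pieces, the terms $2L$ add up to at most $2hk$.

Every remaining piece lies in a body. Fix a stage and let $T$ be the union of its remaining pieces. The window of a job with positive volume in $T$ contains the left or the right end of the body. Call the job \emph{left} in the first case and \emph{right} otherwise. We treat the left jobs, whose total volume in $T$ we denote by $v$. The right jobs are symmetric.

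The window of a left job meets $T$ in an initial part of $T$. Number the atoms of $T$ from left to right. Among the fractional schedules of the left jobs on $T$ that have the given volumes and load at most $h$, compute one minimizing the sum over atoms of their number times the volume in them. Let $u$ be the first atom with load less than $h$. Any job that runs after $u$ has rate $1$ on $u$, since otherwise some of its volume could be moved to $u$. Hence fewer than $h$ jobs run after $u$, and all later loads are less than $h$. By the same argument, each of these jobs has rate $1$ on all atoms of $T$ from $u$ up to, but not including, its last atom.

Use $h$ machines up to and including $u$, or on all of $T$ if $u$ does not exist. On each later atom of $T$, use one machine for every job whose last atom has not been passed. This profile is non-increasing along $T$. Atoms have length at most $1$, so its integral is at most $v+2h$. It jumps up only at the starts of pieces. For the first two pieces of $T$ the jump is at most $h$. For each later piece, it is at most $\eps$ times the integral over the preceding piece of $T$, which has length $L$. The cost is therefore at most $(1+\eps)(v+2h)+2h\le(1+\eps)v+6h$.

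The profiles for the left and right jobs together have height at most $2h\le\mu$ and cost at most $(1+\eps)\int_Ty+12h$. Summing over all pieces gives $\cost(y')\le(1+2\eps)^2\cost(y)+14hk$, and $(1+2\eps)^2\le1+5\eps$.
\end{proof}

\section{Averaging Configurations}\label{sec:average}
Let $U$ be a union of consecutive stages. A \emph{configuration} on $U$ is an integral profile $y$ on $U$ together with a fractional schedule $x$ of load at most $y$, in which every job with $W_j\subseteq U$ has volume $p_j$. In this section there is no bound on the number of machines. Define the constants
\[
K_0=1/\eps,\qquad \Gamma_i=CK_i/\eps,\qquad K_{i+1}=\Gamma_i^3,\qquad M=K_{1/\eps}.
\]
Note that $K_i$ divides $K_{i+1}$. The next lemma improves the additive term $C$ per stage in Lemma~\ref{le:round} to $16\eps M$ for $M$ stages, when the fractional profile is an average of configurations.

\begin{lemma}\label{le:convex}
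Let $U$ consist of at most $M$ stages. Let $(y,x)$ be a random configuration on $U$ with finite support, and let $c=\Ex\cost(y)$ and $\bar x=\Ex x$. Then some integral profile on $U$ of cost at most $(1+43\eps)c+16\eps M$ accommodates the volumes of $\bar x$.
\end{lemma}

The rest of this section proves the lemma.

\medskip\noindent{\bf Choosing a scale}: For an integer $\tau$, let $w(\tau)$ be the expected maximum of $y$ on the two blocks adjacent to $\tau$. By \eqref{eq:heights}, $\sum_\tau w(\tau)\le4c$. Number the stage boundaries inside $U$ as $1,2,\dots$. For an offset $0\le o<K_0$, the \emph{level-$i$ cuts} are the boundaries whose number is congruent to $o$ modulo $K_i$. Choose $o$ so that the sum of $w$ over the level-$0$ cuts is at most $4\eps c$.

There are at most $M/K_i$ level-$i$ cuts. They divide $U$ into at most $2M/K_i$ \emph{level-$i$ parts}, each with at most $K_i$ stages. These partitions are nested.

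For each $0\le i<1/\eps$, consider the jobs whose window lies in a level-$(i+1)$ part but in no level-$i$ part. These $1/\eps$ sets of jobs are disjoint. Every configuration completes all of them, so their total processing time is at most $c$. Fix an $i$ for which the set has processing time at most $\eps c$, and call its jobs \emph{medium}. Call the level-$i$ parts \emph{segments} and the level-$(i+1)$ parts \emph{groups}, and write $K=K_i$ and $\Gamma=\Gamma_i$. Any other job is either \emph{local}, with its window inside a segment, or \emph{long}, with its window inside no group.

\begin{clm}\label{cl:medium}
The medium jobs are accommodated by an integral profile on $U$ of cost at most $19\eps c+4\eps M$.
\end{clm}
\begin{proof}
Assign each medium job to a level-$i$ cut in its window. Fix a cut $\tau$. For a job $j$ assigned to it, let $q_j$ be its volume under $\bar x$ to the right of $\tau$.

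If $q_j>1$, give $j$ a machine of its own on $[\tau,\tau+\lceil q_j\rceil]$, at cost at most $3q_j$. If $q_j\le1$ and $d_j\ge\tau+1$, run $j$ at rate $q_j$ on the block $[\tau,\tau+1]$. All other jobs have $d_j<\tau+1$. They keep their rates from $\bar x$ on this block, and these rates sum to at most $w(\tau)$. Each machine used for the block costs $2$, so in total we pay at most $3\sum_jq_j+2(w(\tau)+1)$.

The left side of $\tau$ is symmetric. Summing over the at most $\eps M$ cuts gives $3\eps c+16\eps c+4\eps M$.
\end{proof}

For a segment $\sigma$ let $c_\sigma=\Ex\cost(y|_\sigma)$, and for a group $G$ let $c_G=\sum_{\sigma\subseteq G}c_\sigma$. By the choice of $o$, we have $\sum_Gc_G\le(1+4\eps)c$.

\begin{clm}\label{cl:group}
For each group $G$, some integral profile on $G$ of cost at most $(1+10\eps)c_G+6\eps\Gamma^3$ accommodates the volumes that $\bar x$ gives to local and long jobs in $G$.
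\end{clm}
\begin{proof}
Let $G=[a,b]$. We ignore the medium jobs and replace each window by its intersection with $G$. Let $q_j$ be the volume of $j$ in $G$ under $\bar x$. A long job is \emph{large} if $q_j>\Gamma$, and there are at most $c_G/\Gamma$ large jobs. Every other long job with $q_j>0$ has a window that starts at $a$ or ends at $b$. Call it \emph{left} in the first case and \emph{right} otherwise.

\medskip\noindent\emph{Freezing segments.} Let $\Delta=\Gamma^2+2\Gamma\le2\Gamma^2$. \emph{Freeze} every segment that contains one of the first $\Delta$ or the last $\Delta$ blocks of $G$. Also freeze every segment at which the running sum of the $c_\sigma$, taken from left to right, reaches or passes a new positive multiple of $\Gamma$. At most $2\Delta+c_G/\Gamma$ segments are frozen. The others form at most $c_G/\Gamma+1$ maximal \emph{runs} of consecutive segments, and $\sum c_\sigma<\Gamma$ on each run.

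\medskip\noindent\emph{Changing the distributions.} For each segment $\sigma$ we choose a distribution $\mu_\sigma$ on the support of $(y,x)$, and use the restriction to $\sigma$ of a configuration drawn from $\mu_\sigma$. Frozen segments keep the original distribution. We require that the following expectations keep their original values:
\begin{itemize}
\item for each run, the sum of the costs of its segments, the total volume of left jobs in it, and the total volume of right jobs in it;
\item for each large job, its volume in $G$.
\end{itemize}
These are at most $4c_G/\Gamma+3$ linear equations in the probabilities. Each unfrozen segment contributes one more, saying that its probabilities sum to $1$. The original distribution is a solution, so there is a basic nonnegative solution. It has no more positive variables than equations, and each segment has at least one. Hence all but at most $4c_G/\Gamma+3$ unfrozen segments use a single configuration.

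Call a segment \emph{exceptional} if it is frozen or uses several configurations. There are at most $5c_G/\Gamma+3+2\Delta$ exceptional segments. Let $y^\circ$ and $x^\circ$ be the profile and the fractional schedule on $G$ obtained by taking the expectation under $\mu_\sigma$ in each segment $\sigma$. Then $y^\circ$ is integral outside the exceptional segments, and $\sum_\sigma\cost(y^\circ|_\sigma)\le c_G$ by convexity. The schedule $x^\circ$ gives every local job and every large job its volume $q_j$.

\medskip\noindent\emph{Fitting the left and right jobs.} Let $\bar z$ and $z^\circ$ be the loads of the left jobs under $\bar x$ and $x^\circ$. They agree on frozen segments. On each run they have the same integral, which is less than $\Gamma$. Also $z^\circ\le y^\circ\le\Gamma$ on each run, because the expected cost of the run is less than $\Gamma$. Let $f$ be the indicator function of $[a,a+\Delta]\cap G$. We check by \eqref{eq:slots} that $z^\circ+f$ accommodates the volumes $q_j$ of the left jobs.

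Fix $S$. We may assume that some left job has $q_j>|W_j\setminus S|$. Let $d$ be the last deadline of such a job, and put $S'=S\cap[a,d]$. Since the window of that job is $[a,d]$, we have $|[a,d]\setminus S|<\Gamma$. The schedule $\bar x$ shows that the left side of \eqref{eq:slots} is at most $\int_{S'}\bar z$. If $d\le a+\Delta$, this equals $\int_{S'}z^\circ$. Otherwise
\[
\int_{S'}(\bar z-z^\circ)=\int_a^d(\bar z-z^\circ)+\int_{[a,d]\setminus S}(z^\circ-\bar z)\le\Gamma+\Gamma^2=\Delta-\Gamma\le\int_{S'}f.
\]
Here the first integral is at most $\Gamma$ because only the run containing $d$ can contribute to it. So \eqref{eq:slots} holds in both cases. The right jobs are handled symmetrically, with the indicator function $f'$ of $[b-\Delta,b]\cap G$.

\medskip\noindent\emph{Rounding.} We have shown that $y^\circ+f+f'$ accommodates all the required volumes. It is integral outside the exceptional segments, and its restrictions to the segments have total cost at most $c_G+4\Delta$. Fix a corresponding fractional schedule. Apply Lemma~\ref{le:round} with $\mu=\infty$ to each exceptional segment and the volumes scheduled in it. Since $CK=\eps\Gamma$, the resulting integral profile costs at most
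\[
(1+5\eps)(c_G+4\Delta)+\eps\Gamma\Bigl(\frac{5c_G}{\Gamma}+3+2\Delta\Bigr)\le(1+10\eps)c_G+18\Gamma^2+5\eps\Gamma^3.
\]
The claim follows because $\eps\Gamma\ge18$.
\end{proof}

There are at most $2M/\Gamma^3$ groups. The sum of the profiles from Claims~\ref{cl:medium} and~\ref{cl:group} accommodates the volumes of $\bar x$. Its cost is at most
\[
19\eps c+4\eps M+(1+10\eps)(1+4\eps)c+12\eps M\le(1+43\eps)c+16\eps M.
\]
This proves Lemma~\ref{le:convex}.\qed

\section{Minimizing Energy on Many Machines}\label{sec:many}
Let $\Theta=CM/\eps$, and suppose that $m\ge12\Theta$. The point of this assumption is that a profile of cost at most $12\Theta$ automatically uses at most $m$ machines. We first try all integral profiles of cost at most $M$, so we may assume that $\cost(y^*)>M$.

Divide $[0,D]$ into \emph{cells} of at most $M$ stages by cutting at every $M$-th stage boundary. We try all $M$ offsets. For one of them,
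\[
\sum_{\text{cells }U}\cost(y^*|_U)\le(1+2/M)\cost(y^*)\le(1+2\eps)\cost(y^*),
\]
and we analyze that offset. The number of cells is at most $3\cost(y^*)/M+2\le5\cost(y^*)/M$.

\medskip\noindent{\bf The linear program}: Each cell $U$ has one \emph{option} for every integral profile $y$ on $U$ of cost at most $\Theta$, and one further \emph{fractional option}. Each option has a weight $\lambda\ge0$ and rate variables $x_{ju}\in[0,\lambda]$ for the jobs $j$ and the atoms $u\subseteq U\cap W_j$. The constraints are as follows.
\begin{enumerate}
\item The weights of the options of each cell sum to $1$.
\item The load of the option for $y$ is at most $\lambda y$. The load of the fractional option is at most $v$, where $v$ is a variable profile on $U$ with $v\le\lambda m$.
\item Each option of $U$ gives volume $\lambda p_j$ to every job with $W_j\subseteq U$.
\item Each job $j$ has total volume $p_j$ over all options of all cells.
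\end{enumerate}
The option for $y$ is charged $\lambda\cost(y)$, and the fractional option is charged $(1+5\eps)\cost(v)+\lambda CM$. We minimize the total charge. Since $\cost(v)$ is a sum of linear terms and positive parts of linear terms, this is a linear program of polynomial size.

The profile $y^*$ gives a solution. In cell $U$ it uses the option for $y^*|_U$ if that has cost at most $\Theta$, and the fractional option otherwise. In the latter case $CM=\eps\Theta\le\eps\cost(y^*|_U)$. Hence the optimum of the program is at most $(1+6\eps)(1+2\eps)\cost(y^*)$.

\medskip\noindent{\bf Rounding the cells}: Take an optimal solution. Let $c_U$ be the total charge of the options of $U$, and let $q^U$ be the vector of their total volumes. We find an integral profile on $U$ of height at most $m$ that accommodates $q^U$.

Suppose first that $c_U>\Theta$. The sum of $v$ and the profiles $\lambda y$ has height at most $m$, has cost at most $c_U$, and accommodates $q^U$. Lemma~\ref{le:round} with $\mu=m$ turns it into an integral profile of cost at most $(1+5\eps)c_U+CM\le(1+6\eps)c_U$.

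Now suppose that $c_U\le\Theta$. Divide the variables of each option of positive weight by its weight $\lambda$. Each option other than the fractional one becomes a configuration. By Lemma~\ref{le:round}, the fractional option can be replaced by a configuration with the same volumes and cost at most its charge divided by $\lambda$. The weights thus define a random configuration with expected volumes $q^U$ and expected cost at most $c_U$. By Lemma~\ref{le:convex}, some integral profile on $U$ accommodates $q^U$ at cost at most
\[
(1+43\eps)c_U+16\eps M\le12\Theta.
\]
We find one by testing all integral profiles on $U$ of cost at most $12\Theta$ and taking the cheapest that accommodates $q^U$. Its height is at most $12\Theta\le m$.

Since $\sum_Uq^U=p$, the profiles of the cells together form a feasible integral profile of height at most $m$. Its cost is at most
\[
(1+43\eps)\sum_Uc_U+80\eps\cost(y^*)\le(1+O(\eps))\cost(y^*).
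\]

\begin{theorem}\label{th:many}
For fixed $\eps$ and every $m\ge12\Theta$, a schedule of energy at most $(1+O(\eps))\opt$ can be computed in polynomial time. The polynomial does not depend on $m$.
\end{theorem}

The threshold $12\Theta$ depends only on $\eps$. Using Theorem~\ref{th:few} below it and Theorem~\ref{th:many} otherwise, and rescaling $\eps$, proves Theorem~\ref{th:ptas}.

\section{Hardness}\label{sec:hard}
We return to the original units and prove Theorem~\ref{th:hard} by a reduction from the following covering problem. We are given integers $A\ge1$ and $1\le s<\nu$, vectors $a_1,\dots,a_\nu\in\{0,\dots,A\}^k$, and a target $\tau\in\{0,\dots,sA\}^k$. Coordinates are numbered $0,\dots,k-1$. The question is whether some set $Z$ of exactly $s$ indices has $\sum_{v\in Z}a_v\ge\tau$.

With $A=1$ and $k$ part of the input, this includes Vertex Cover. With $k=2$, the vectors $(\alpha_v,A-\alpha_v)$ and the target $(t,sA-t)$ express that $s$ of the numbers $\alpha_v$ sum to exactly $t$. This is Subset Sum after padding with zeros. Both problems are NP-hard~\cite{Karp}, and adding zero coordinates gives hardness for every fixed $k\ge2$.

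\medskip\noindent{\bf The instance}: Let $H=3\nu A$. For $0\le r<k$ define
\[
n_v(r)=H(k-r)+a_v(r),\qquad\delta(r)=sH(k-r)+\tau(r),\qquad\ell_r=\sum_vn_v(r)-\delta(r)+\delta(r+1),
\]
where $\delta(k)=0$. Let $T=\sum_vn_v(0)$. The sequences $n_v$ and $\delta$ are non-increasing. Moreover $\ell_r-\nu H(k-r)+sH$ lies between $-\nu A$ and $2\nu A$. It follows that $T\ge\ell_0\ge\dots\ge\ell_{k-1}>0$.

Take $m=k+1$ and $Q=2(k+1)T$. \emph{Gadget} $v$ is an interval of length $n_v(0)$. Consecutive gadgets are separated by gaps of length $Q$, so $D=T+(\nu-1)Q$. Gadget $v$ holds $k$ \emph{rigid} jobs, all released at its start. The $r$-th has processing time and window length $n_v(r)$. Let $b\le k$ be the load of the rigid jobs, so that $b>r$ in exactly $n_v(r)$ slots of gadget $v$. Finally there are $k$ \emph{long} jobs with window $[0,D]$ and processing times $D-\ell_r$.

For a set $Z$ of gadgets, let $y_Z$ be $k+1$ on the gadgets in $Z$ and $k$ on the rest of $[0,D]$.

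\begin{clm}\label{cl:hard}
The profile $y_Z$ is feasible if and only if $\sum_{v\in Z}n_v(r)\ge\delta(r)$ for all $r$. If an integral profile $y\le k+1$ is feasible and $Z$ is the set of gadgets in which it reaches $k+1$, then $y_Z$ is feasible.
\end{clm}
\begin{proof}
A profile $y\ge b$ is feasible if and only if $y-b$ accommodates the long jobs. In \eqref{eq:jobs} it suffices to check the $k-r$ longest of them, for each $r$. This gives the conditions
\[
\int_0^D(b+k-y-r)^+\le\sum_{i\ge r}\ell_i=\int_0^D(b-r)^+-\delta(r)\qquad(0\le r<k).
\]
For $y_Z$ the left side is $\int_0^D(b-r)^+-\sum_{v\in Z}n_v(r)$, which proves the first statement. For the second, note that $y\le y_Z$ on the gadgets, and that the integrand on the left vanishes for $y_Z$ on the gaps.
\end{proof}

Since $H\ge sA$, the set of all gadgets satisfies these inequalities, so the instance is feasible. For $|Z|=s$ the inequalities say exactly that $\sum_{v\in Z}a_v\ge\tau$. So if the covering instance has a solution, then
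\[
\opt\le E_0:=kD+T+(k+s)Q.
\]

Suppose that it has no solution. By Claim~\ref{cl:hard}, every feasible integral profile $y\le k+1$ reaches $k+1$ in at least $s+1$ gadgets. An active interval of machine $k+1$ that meets $i$ gadgets contains $i-1$ gaps, so it costs at least $iQ$. This machine therefore uses energy at least $(s+1)Q$. Each of the first $k$ machines wakes up at least once. Their total active time $\int\min(y,k)$ is at least the volume of the long jobs, which is at least $kD-kT$. Hence
\[
\opt\ge kD-kT+(k+s+1)Q=E_0+Q/2.
\]

For $A=1$ all numbers are polynomial in $k$ and $\nu$, which proves strong NP-hardness. In general $E_0\le4k\nu Q$, so an approximation within the factor $1+1/(10k\nu)$ decides the covering instance. Taking $k=m-1\ge2$ completes the proof of Theorem~\ref{th:hard}.\qed

\section{Conclusions}
Minimum-energy scheduling on parallel machines has a polynomial-time approximation scheme and, unless $\mathrm{P}=\mathrm{NP}$, no fully polynomial one. The degree of our polynomial grows very quickly with $1/\eps$, so the scheme is not meant for practical use. We leave open whether a running time of $f(\eps)$ times a fixed polynomial is possible, and whether two machines admit a fully polynomial scheme.

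\appendix
\section*{Appendix}
\section{Reducing to Polynomially Many Atoms}
\begin{proof}[Proof of Lemma~\ref{le:atoms}]
The release times and deadlines divide $[0,D]$ into fewer than $2n$ \emph{elementary intervals}. Use an integral flow to distribute the jobs among them, and apply the wrap-around rule in each. The load is then non-increasing in each elementary interval. Using this load as the profile gives a schedule with at most $2nm$ wake-ups and energy at most $\Lambda=P+2n^2Q$. If $P\ge2n^2Q/\eps$, this is at most $(1+\eps)\opt$ and we are done. So assume that $\Lambda=O(n^2Q/\eps)$.

\medskip\noindent{\bf Shortening the horizon}: Shorten every elementary interval of length greater than $\Lambda+1$ to length $\Lambda+1$. An integral profile of cost at most $\Lambda$ is positive on at most $\Lambda$ slots. We can therefore move it to the new instance by deleting slots on which it is zero, without raising its cost. We can move such a profile back by inserting zero slots next to an existing one, without changing its cost. Both operations preserve feasibility. Hence the optimum is unchanged, and it suffices to solve the new instance. If the solution found there costs more than $\Lambda$, we output the schedule above instead. Extend the horizon to a multiple of $Q$. Now $D=O(n^3Q/\eps)$.

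\medskip\noindent{\bf Defining the atoms}: Let $g=\max(1,\lfloor\eps Q\rfloor)$, so that $g\ge\eps Q/2$ and $g-1\le\eps Q$. Divide $[0,D]$ at all release times, deadlines, multiples of $Q$ and multiples of $g$. This gives $O(n^3/\eps^2)$ atoms.

Let $y$ be an optimal profile, and let $y^*$ equal on each atom the maximum of $y$ on that atom. Then $y^*$ is feasible, integral and at most $m$. The set $\{y^*\ge i\}$ is the union of the atoms that share a slot with $\{y\ge i\}$, so it has no more components than $\{y\ge i\}$. Thus $\up(y^*)\le\up(y)$. On each atom the integral grows by at most $g-1$ times the variation of $y$ there, which adds up to at most $2\eps Q\up(y)$. Hence $\cost(y^*)\le(1+2\eps)\opt$.
\end{proof}
\end{document}
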